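# Light cones and $\mathrm{SLE}_\kappa(\rho)$ by comparison of local hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Sheffield proved that an $\mathrm{SLE}_\kappa(\rho)$ process in the light cone regime is a continuous transient curve, that it is determined by the Gaussian free field (GFF) with which it is coupled, and that its range is a light cone of that field. We give a simpler proof of these statements, including the endpoint $\rho=\kappa/2-4$. We start from the Loewner chain, couple it with the field by Itô's formula, and obtain the rest from one comparison principle for growing local hulls. The proof needs no flow lines from interior points, no space-filling SLE, and no description of the pockets of a light cone.

## 1 Introduction

The $\mathrm{SLE}_\kappa(\rho)$ processes of Lawler, Schramm and Werner [LSW03] are Loewner chains whose driving function $W$ interacts with a force point $V$. The gap $V-W$ is a multiple of a Bessel process of dimension $\delta=1+2(\rho+2)/\kappa$. When $\rho<-2$ this process is not a semimartingale, and the drift of $W$ is defined as a principal value [She09]. We consider the chordal process from $0$ to $\infty$ in the upper half-plane $\mathbf H$, with force point $0^+$, in the *light cone regime*

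$$\kappa\in(0,4),\qquad \tfrac\kappa2-4\le\rho<-2,\qquad \rho>-2-\tfrac\kappa2. \tag{1.1}$$

We reprove Theorems 1.1 and 1.2 of Miller and Sheffield [MS19], which they establish together.

**Theorem 1.1** ([MS19]). *Under (1.1), an $\mathrm{SLE}_\kappa(\rho)$ process between two distinct boundary points of a Jordan domain is almost surely generated by a continuous curve $\eta$, and $\eta(t)$ tends to the target point as $t\to\infty$.*

The corresponding result for ordinary SLE with $\kappa\ne8$ is due to Rohde and Schramm [RS05]. Continuity for $\rho>-2$ is proved in [MS16], and continuity below the light cone regime in [MSW17].

Set

$$\lambda=\frac\pi{\sqrt\kappa},\quad \chi=\frac2{\sqrt\kappa}-\frac{\sqrt\kappa}2,\quad \theta=\pi\,\frac{\rho+2}{\kappa/2-2},\quad m=\lambda(1+\rho)=-\lambda-\theta\chi .$$

The conditions on $\rho$ say that $0<\theta\le\pi$ and $(\theta+\pi)\chi<2\lambda$. Throughout, $h$ is a GFF on $\mathbf H$ with boundary values $-\lambda$ on $\mathbf R_-$ and $m$ on $\mathbf R_+$.

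Consider the flow lines of $h$ which start from a countable dense subset of $(-\infty,0)$, have angles in $[0,\theta]$ that are rational or equal to $\theta$, and change angle at finitely many rational times. Each is run up to its continuation threshold. The closure of their union is the **light cone** $\mathbf L=\mathbf L_{\mathbf R_-}(0,\theta)$.

**Theorem 1.2** ([MS19]). *Under (1.1), there is a unique coupling of $h$ with an $\mathrm{SLE}_\kappa(\rho)$ process $\eta$ having the following property. For every $\eta$-stopping time $\tau$, conditionally on $\eta|_{[0,\tau]}$, the field $h\circ g_\tau^{-1}-\chi\arg(g_\tau^{-1})'$ is a GFF with boundary values*

$$-\lambda\ \text{ on }(-\infty,W_\tau],\qquad \lambda\ \text{ on }(W_\tau,V_\tau],\qquad m\ \text{ on }(V_\tau,\infty). \tag{1.2}$$

*In this coupling, almost surely, $\eta$ is determined by $h$ and its range is $\mathbf L$.*

As in [MS16, Theorem 1.1], the conditioning is meant in the sense of local sets: it includes the driving pair up to time $\tau$ and the field on the hull.

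The proof in [MS19], the only earlier one we know of, starts from the light cone. It analyzes the pockets using [MS17] and [Mil18], assembles their sides into a path, proves by approximation that this path is local, and then identifies its law. We go in the opposite direction, so that the law, the locality and the boundary values are known from the start.

The main observation is that $m$ is the lowest boundary value produced by any of the curves involved. A martingale started at zero cannot stay nonnegative unless it is constant, so none of these curves can sprout from a boundary arc of value $m$. This leads to Proposition 3.5. We apply that proposition to a second copy of $\eta$ to get uniqueness, to a counterflow line to get continuity, and to flow lines to identify the range.

Several ingredients have earlier sources.

- The coupling computation is that of [She16, Dub09, SS13].
- Controlling $\eta$ by a counterflow line is an idea from [MS19].
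- Arguments that compare local sets through their boundary values appear in [SS13, ASW19]. In [ASW19], boundedness of the harmonic function of a union is proved for thin local sets of bounded type, by a different method from that of our Lemma 3.3.
- Formulas like (3.1), relating $\arg g'$ to winding, appear in [BLR20].
- The trapping argument in Lemma 3.12 is modeled on [MS16, Section 5] and on the Brownian net [SuS08].
- The supermartingale (2.2) is of the kind used in [RS05, SW05]. See [Yua21] for regularity estimates by the forward flow.

### Outline

Section 2 contains two short computations and states the results that we quote. Section 3 proves both theorems. Section 4 shows that, away from the endpoint, continuity also follows in a few lines without the GFF. We do not treat the continuity of the law in $\rho$ [MS19, Theorem 1.3].

## 2 Preliminaries

A *hull* is a bounded, relatively closed set $A\subset\mathbf H$ such that $H_A=\mathbf H\setminus A$ is a simply connected domain. Let $g_A\colon H_A\to\mathbf H$ be the conformal map with $g_A(z)=z+2\operatorname{cap}(A)/z+\cdots$ at $\infty$, and let $\arg g_A'$ vanish at $\infty$. The *filling* of a set is the complement in $\mathbf H$ of its unbounded complementary component. We write $A\vee C$ for the filling of $A\cup C$.

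Capacity is strictly monotone on hulls. It is also submodular:

$$\operatorname{cap}(A\vee C')-\operatorname{cap}(A\vee C)\le\operatorname{cap}(C')-\operatorname{cap}(C)\qquad\text{for } C\subset C'.$$

An increasing family of hulls is *continuous* if its capacity is continuous, or equivalently if it is continuous in the Carathéodory sense.

### 2.1 $\mathrm{SLE}_\kappa(\rho)$ processes

Let $X$ be the Bessel process from $0$ with $d(X^2)=\delta\,dt+2X\,dB$. The principal value is given by $X_t=B_t+\frac{\delta-1}2\,\mathrm{P.V.}\!\int_0^tX_s^{-1}ds$, so the definition of the driving pair becomes

$$V=\frac{2\sqrt\kappa}{\rho+2}(X-B),\qquad W=V-\sqrt\kappa X. \tag{2.1}$$

In particular $2W+\rho V=-2\sqrt\kappa B$. Let $g_t$ and $K_t$ be the Loewner maps and hulls, and put $H_t=H_{K_t}$. For $z\in H_t$ define

$$M_t(z)=\frac2{\sqrt\kappa}\log(g_t(z)-W_t)+\frac\rho{\sqrt\kappa}\log(g_t(z)-V_t)+\chi\log g_t'(z).$$

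**Lemma 2.1.** *Until $z$ is swallowed, $dM_t(z)=2\,dB_t/(g_t(z)-W_t)$.*

*Proof.* Use (2.1) to regard the first two terms as a smooth function of $(g,B,X)$. Since $2W+\rho V$ does not involve $X$, its $X$-derivative is $O(X)$ while $\operatorname{Im}g$ is bounded below.

Apply Itô's formula with $X^\epsilon=\sqrt{X^2+\epsilon}$ in place of $X$. The drift of $X^\epsilon$ is $O(1/X^\epsilon)$, so all integrands are bounded uniformly in $\epsilon$. Since $X\neq0$ at almost every time, dominated convergence shows that $dM$ can be computed from the equations that hold off the zero set:

$$dW=-\sqrt\kappa\,dB+\frac{\rho\,dt}{W-V},\qquad dV=\frac{2\,dt}{V-W}.$$

The three terms of $M$ then have drifts

$$\frac{2\chi}{(g-W)^2}+\frac{2\rho/\sqrt\kappa}{(g-W)(V-W)},\qquad -\frac{2\rho/\sqrt\kappa}{(g-W)(V-W)},\qquad -\frac{2\chi}{(g-W)^2},$$

which sum to zero. ∎

**Lemma 2.2.** *For each finite stopping time $\tau$, the map $g_\tau^{-1}$ almost surely extends continuously to $\mathbf R\setminus\{W_\tau,V_\tau\}$.*

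*Proof.* We have $d\langle\operatorname{Re}M(z)\rangle_t\le-2\,d\log\operatorname{Im}g_t(z)$. So for $b>0$,

$$S_t(z)=e^{-b\operatorname{Re}M_t(z)}\,(\operatorname{Im}g_t(z))^{b^2}\,\mathbf 1_{z\in H_t} \tag{2.2}$$

is a supermartingale. Since $\rho<-2$, the function $S_0$ is bounded on bounded sets. Hence $S_\tau$ is almost surely integrable on bounded sets.

Put $f=g_\tau^{-1}$ and change variables. We find that $|f'(w)|^{2+b\chi}(\operatorname{Im}w)^{b^2}$ is integrable near each point of $\mathbf R\setminus\{W_\tau,V_\tau\}$. By subharmonicity, $|f'(w)|^{2+b\chi}=O((\operatorname{Im}w)^{-2-b^2})$ there. For $b<\chi$ this gives Hölder continuity. ∎

Let $J$ be the set of positive rationals. Almost surely $X>0$ on $J$. For $t\in J$, let $d_t$ be the first zero of $X$ after $t$. We call these the *renewal times*. They are dense in the zero set, and they accumulate from the left at the start of each excursion.

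Let $(e,d)$ be an excursion interval. By Girsanov's theorem and [RS05], the chain grows during this interval along a simple curve $\eta\colon(e,d)\to H_e$. Thus $K_t=K_s\cup\eta((s,t])$ for $e\le s<t<d$, and $g_t^{-1}$ is continuous at $W_t$ with value $\eta(t)$.

No point to the left of $W$ is swallowed during $(e,d]$. Indeed, because $\rho<0$, its distance to $W$ dominates a multiple of a Bessel process of dimension $1+4/\kappa>2$. In particular, the left side of $\eta(t)$ corresponds under $g_d$ to a point of $(-\infty,W_d)$.

### 2.2 Imaginary geometry review

We normalize Green's functions by $G(z,w)\sim-\log|z-w|$, and write $\mathfrak h_0$ for the mean of the field.

A random hull $A$, measurable for a $\sigma$-algebra $\mathcal A$, is *local* if the field is the sum of an $\mathcal A$-measurable distribution and a field which, given $\mathcal A$, is a zero-boundary GFF on $H_A$. The first summand is required to be a harmonic function $\mathfrak h_A$ on $H_A$. Put

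$$u_A=\mathfrak h_A+\chi\arg g_A'.$$

We call the boundary values of $u_A\circ g_A^{-1}$ the *profile* of $A$. We use the following standard facts [SS13, Section 3], [MS16, Section 3.2 and Proposition 6.5].

**(L1)** If two local sets, together with their $\sigma$-algebras, are conditionally independent given the field, then their union and its filling are local, for a $\sigma$-algebra containing both. Given the first set, the second is local for the conditional field.

**(L2)** The function $\mathfrak h_A-\mathfrak h_0$ tends to zero on $\mathbf R\setminus\overline A$ and at $\infty$. We can therefore define

$$N(A)=\tfrac12\lim_{y\to\infty}y\,(\mathfrak h_A-\mathfrak h_0)(iy).$$

**(L3)** Let $(A_t)$ be a continuous increasing family of hulls which are local for a filtration. Then the hulls are also local at stopping times, and $N(A_t)-N(A_0)$ is a continuous local martingale with quadratic variation $\operatorname{cap}(A_t)-\operatorname{cap}(A_0)$.

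The last statement is the version at $\infty$ of the cited proposition. While $A_t\subset B(0,R/2)$, the variable $\frac R\pi\int_0^\pi(h-\mathfrak h_0)(Re^{i\phi})\sin\phi\,d\phi$ is conditionally Gaussian with mean $N(A_t)$ and variance $\mathrm{const}-\operatorname{cap}(A_t)$.

Now take a GFF with piecewise constant boundary data, a boundary point $x$ and an angle $\alpha$. Give a boundary interval of value $v$ the *weight* $-(v+\alpha\chi)/\lambda-1$ if it lies to the left of $x$, and $(v+\alpha\chi)/\lambda-1$ if it lies to the right. The *$\alpha$-line* from $x$ is the flow line of angle $\alpha$, an $\mathrm{SLE}_\kappa(\underline\rho)$ with these cumulative weights.

**(F1)** [MS16, Theorems 1.1–1.3] The $\alpha$-line is a simple curve determined by the field. It ends if it hits an interval of weight at most $-2$, and is continuous up to and including that time. Otherwise it tends to $\infty$. Its hulls are local. Their profile is $-\lambda-\alpha\chi$ on the left side of the curve, $\lambda-\alpha\chi$ on the right side, and unchanged elsewhere.

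**(F2)** [MS16, Remark 5.3], [MW17, Lemma 2.1] If all weights on the left are at least $\kappa/2-2=-\pi\chi/\lambda$, the line never touches the boundary on its left. It hits an interval of weight $-2$ with positive probability if all other weights exceed $-2$.

**(F3)** [MS16, Theorems 1.2 and 2.4, Section 3] Flow lines are conformally covariant and depend locally on the field. A line stopped on leaving an open set is determined by the field in that set. Until it hits a given local set, a line agrees with the corresponding line of the conditional field.

**(F4)** [MS16, Theorems 1.1–1.3] Let $\eta'$ be the counterflow line of $h+(\theta+\frac\pi2)\chi$ from $0$ to $\infty$. It is an $\mathrm{SLE}_{16/\kappa}(\rho')$ with force point $0^-$ and $\rho'=-2+4\theta\chi/(\kappa\lambda)>-2$. It is continuous, transient and determined by $h$. Its hulls $K'_s$ are local, and their profile takes the values $-\lambda,\ \lambda-(\theta+\pi)\chi,\ m$ from left to right. The middle value exceeds $-\lambda$ by (1.1).

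A *cone path* is a flow line of $h$ from some $x<0$, with angles in $[0,\theta]$, which changes angle at finitely many stopping times. Its left weights are always at least $-\theta\chi/\lambda\ge\kappa/2-2$. So it never touches its own left side or $(-\infty,x)$.

## 3 GFF couplings

We construct the coupling in Section 3.1 and find the boundary values of a union of local hulls in Section 3.2. Section 3.3 proves the comparison principle and uniqueness. Continuity is proved in Section 3.4, and the range is identified in Section 3.5.

### 3.1 Existence

**Proposition 3.1.** *There is a coupling in which $K_\tau$ is local with profile (1.2) for every finite stopping time $\tau$.*

*Proof.* Let $P_t(z)=-\operatorname{Im}\frac2{g_t(z)-W_t}$ on $H_t$, and let $P_t=0$ elsewhere. The harmonic function corresponding to (1.2) is $\mathfrak h_t=m-\operatorname{Im}M_t$. Lemma 2.1 and the Loewner equation give

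$$d\mathfrak h_t(z)=P_t(z)\,dB_t,\qquad dG_{H_t}(z,w)=-P_t(z)P_t(w)\,dt .$$

Let $O$ be the union of the disjoint open sets $\operatorname{int}\big(\bigcap_{t<T}H_t\big)\setminus H_T$ over $T\in(0,\infty]$, where $H_\infty=\emptyset$. As $t\uparrow T$, the function $G_{H_t}$ decreases to the Green's function of $\operatorname{int}\bigcap_{t<T}H_t$. Therefore

$$G_{H_\tau}(z,w)=\int_\tau^\infty P_t(z)P_t(w)\,dt+G_{O\cap H_\tau}(z,w).$$

Given $B$, sample a zero-boundary GFF $h^O$ on $O$, and set $h=\mathfrak h_0+\int_0^\infty P_t\,dB_t+h^O$.

Condition on $B|_{[0,\tau]}$ and on $h^O|_{O\cap K_\tau}$. Tested against a smooth function $\phi$, the remainder $\int_\tau^\infty P_t\,dB_t+h^O|_{O\cap H_\tau}$ is the limit of a continuous martingale plus a variable which is centered Gaussian given $B$. The quadratic variation of the first and the variance of the second add up to the known quantity $v=\iint\phi\, G_{H_\tau}\phi$. By the exponential martingale, the sum is conditionally $\mathcal N(0,v)$.

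So the remainder is a zero-boundary GFF on $H_\tau$, and the known part of $h$ equals $\mathfrak h_\tau$ on $H_\tau$. The case $\tau=0$ shows that $h$ has the required law. ∎

For a renewal time $d$, put

$$f_d=g_d^{-1}(\,\cdot+W_d),\qquad h_d=h\circ f_d-\chi\arg f_d'.$$

By construction, $h_d$ and the chain restarted at time $d$ form a copy of the coupling, independent of the past.

### 3.2 Boundary values of a union

In this subsection $\beta$ is an independent planar Brownian motion, $\operatorname{CR}$ is the conformal radius, and $c$ denotes universal constants.

**Lemma 3.2.** *Let $A\subset A'$ be hulls and let $w\in H_{A'}$. Let $p$ be the probability that $\beta$, started at $w$, leaves $H_{A'}$ strictly before it leaves $H_A$. Then*

$$\log\frac{\operatorname{CR}(w,H_A)}{\operatorname{CR}(w,H_{A'})}+\big|\arg g_A'(w)-\arg g_{A'}'(w)\big|\le c\sqrt{\frac p{1-p}} .$$

*If $w$ is equidistant from $\partial H_A$ and $\partial H_{A'}$, the left side is at most $c$.*

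*Proof.* Cut the plane along a simple polygonal path from $w$ to $\infty$ in $H_{A'}$. Let $\ell(z)=\log(z-w)$ be the branch with imaginary part in $(-\pi,0)$ on $\mathbf R$. Let $\tau$ and $\tau'$ be the exit times from $H_A$ and $H_{A'}$.

The function $F(z)=\log\frac{g_A(z)-g_A(w)}{z-w}$, with $F(\infty)=0$, is bounded and analytic on $H_A$. At the exit point,

$$F(\beta_\tau)=\log\big(g_A(\beta_\tau)-g_A(w)\big)-\ell(\beta_\tau).$$

The first term on the right has mean $\log(2\operatorname{Im}g_A(w))-i\pi/2$ and a universal finite variance. Hence

$$\mathbf E\,\ell(\beta_\tau)=\log\operatorname{CR}(w,H_A)-i\arg g_A'(w)-i\pi/2. \tag{3.1}$$

By the Beurling estimate, $\log|\beta_\tau-w|$ has variance at most $c$. The real and imaginary parts of $F(\beta_\tau)$ have equal variances, so $\operatorname{Var}\ell(\beta_\tau)\le c$. The same statements hold for $A'$.

The difference $Z=\ell(\beta_\tau)-\ell(\beta_{\tau'})$ vanishes off an event of probability $p$. By Cauchy–Schwarz, $|\mathbf EZ|^2\le p\,(c+|\mathbf EZ|^2)$. This proves the first claim.

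For the second, let $z$ be a common nearest boundary point, and add the segment $[z,(z+w)/2]$ to both hulls. With probability bounded below, $\beta$ hits this segment before leaving $B(w,|z-w|)$. Also with probability bounded below, it makes a loop around the segment before touching it, and so leaves both domains first. The first claim thus gives a universal bound between the two enlarged hulls, and between each hull and its enlargement. ∎

**Lemma 3.3.** *Let $A,C$ be conditionally independent local hulls such that $u_A$ and $u_C$ take values in $[m,\lambda]$. Let $\tau_A,\tau_C$ be the exit times of $\beta$ from $H_A,H_C$. Then almost surely $u=u_{A\vee C}$ takes values in $[m,\lambda]$, and*

$$u(z)-u_A(z)=\mathbf E_z\big[u_C(\beta_{\tau_C-})-u_A(\beta_{\tau_C});\ \tau_C<\tau_A\big]. \tag{3.2}$$

*Here $\mathbf E_z$ averages over $\beta$ only, and $u_C(\beta_{\tau_C-})$ is the limit along the path.*

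*Proof.* Put $D=H_{A\vee C}$ and $\tau=\tau_A\wedge\tau_C$. Fix $z$ and work on the event $z\in D$.

Let $w$ be a point measurable with respect to $\mathcal A$ and $\beta$. Set

$$\xi=\mathfrak h_{A\vee C}(w)-\mathfrak h_A(w),\qquad v=\log\frac{\operatorname{CR}(w,H_A)}{\operatorname{CR}(w,D)} .$$

Compute the exponential moments of a circle average around $w$, first given $A$ and then given $A\vee C$, and let the radius tend to zero. This gives $\mathbf E[e^{b\xi-b^2v/2};\,w\in D]\le1$ for all real $b$. Hence

$$\mathbf P[w\in D,\ |\xi|>x,\ v\le v_0]\le2e^{-x^2/2v_0}. \tag{3.3}$$

Let $w_k^A$ be the position of $\beta$ when it first comes within $1/k$ of $\partial H_A$, and define $w_k^C$ and $w_k^D$ likewise. Then $w_k^D$ is one of $w_k^A$ and $w_k^C$, and it is equidistant from $\partial D$ and the corresponding boundary. Lemma 3.2 and (3.3), applied to both $A$ and $C$, show that $\sup_k\mathbf E[u(w_k^D)^2]<\infty$. So, given the hulls and their harmonic functions, $u(\beta_s)$ is almost surely an $L^2$-bounded martingale, and $u(z)=\mathbf E_z[u(\beta_{\tau-})]$.

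It remains to identify the limit. On $\{\tau=\tau_A\}$, martingale convergence gives $\mathbf P_{\beta_s}[\tau<\tau_A]\to0$ as $s\uparrow\tau$. Lemma 3.2 and (3.3) then show that $(u-u_A)(w_k^A)\to0$ in probability on this event. So $u(\beta_{\tau-})=u_A(\beta_{\tau-})$ there, and similarly for $C$. Both claims follow. ∎

### 3.3 Explorations and comparison

An *exploration* is a family $(A_t)$ as in (L3), with $A_0=\emptyset$ and $m\le u_{A_t}\le\lambda$. For a local hull $A$, let $(a(A),\infty)$ be the largest ray on which the profile equals $m$.

An exploration is *regular* if, for its hull $A$ at any finite stopping time, $g_A^{-1}$ almost surely extends continuously to this ray. In that case we define the *right boundary*

$$E(A)=g_A^{-1}\big((a(A),\infty)\big)\cap\mathbf H .$$

Cone paths and $\eta'$ give regular explorations because they are continuous curves. By Lemma 2.2 so does $(K_t)$, with $a(K_t)=V_t$.

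**Lemma 3.4.** *Let $A$ be a local hull with $m\le u_A\le\lambda$, and let $(C_t)$ be a conditionally independent exploration. Let $\widehat C_t$ be the closure of $g_A((A\vee C_t)\setminus A)$. Almost surely, for all $t$ and all $x>a(A)$,*

$$x\notin\widehat C_t\quad\Longrightarrow\quad\widehat C_t\cap(x,\infty)=\emptyset .$$

*Proof.* Condition on $\mathcal A$ and change coordinates by $g_A$. Then $(\widehat C_t)$ is a continuous local family, and $u_{\widehat C_t}\ge m$ by Lemma 3.3.

Fix $\epsilon>0$ and a simple polygonal path $\Gamma$ from a point $x>a(A)$ to $\infty$, vertical at both ends. Let $U$ be the domain to its right. Stop $\widehat C_t$ when it comes within $\epsilon$ of $\Gamma$ or leaves $B(0,1/\epsilon)$. Countably many choices of $(\epsilon,\Gamma)$ suffice, so we need only show that the stopped family does not meet $U$.

Condition also on the field outside $U$, and let $\mathfrak h^*$ be its harmonic extension to $U$. Let $\psi\colon U\to\mathbf H$ be conformal with $\psi(\infty)=\infty$. By (L1), the hulls $F_t=\psi(\widehat C_t\cap U)$ form a continuous local family for a zero-boundary GFF. Write $k_t$ for their harmonic functions. On $U\setminus\widehat C_t$,

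$$\begin{aligned}(k_t+\chi\arg g_{F_t}')\circ\psi={}&\big[\mathfrak h_{\widehat C_t\cup U^c}-\mathfrak h_{\widehat C_t}\big]+\chi\big[\arg(g_{F_t}\circ\psi)'-\arg g'_{\widehat C_t}\big]\\&+\big[u_{\widehat C_t}-m\big]+\big[m-\mathfrak h^*-\chi\arg\psi'\big].\end{aligned}$$

The first two brackets tend to zero at the boundary away from $\Gamma$. For the first this is the Markov property given $\widehat C_t$, and for the second it is Schwarz reflection. The third bracket is nonnegative. The fourth does not depend on $t$, is harmonic in $U$, and vanishes on $(x,\infty)$. So on $\widehat C_t\cap U$ it is at least $-\Lambda\operatorname{Im}\psi$, for a finite random $\Lambda$ that does not depend on $t$.

By (L2) and the maximum principle,

$$k_t(z)+\chi\arg g_{F_t}'(z)\ge-\Lambda\big(\operatorname{Im}z-\operatorname{Im}g_{F_t}(z)\big).$$

Let $z=iy\to\infty$. Since $\arg g'_{F_t}(iy)=O(y^{-2})$, we obtain $N(F_t)\ge-\Lambda\operatorname{cap}(F_t)$ for all $t$. By (L3), $N(F_t)$ is a Brownian motion evaluated at time $\operatorname{cap}(F_t)$. Brownian motion immediately goes below every line through the origin, so $\operatorname{cap}(F_t)\equiv0$. ∎

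**Proposition 3.5** (Comparison). *Let $(A_s)$ and $(C_t)$ be conditionally independent regular explorations. Let $A=A_\sigma$ for a finite stopping time $\sigma$ of the first, and assume that $u_A\le-\lambda$. Assume also that $\operatorname{cap}(C_t)\to\infty$, and that the profile of $C_t$ is at least $-\lambda$ to the left of $a(C_t)$. Let $t_0=\sup\{t:C_t\subset A\}$. Then almost surely:*

1. *$E(C_t)\not\subset A$ for some rational times $t>t_0$ arbitrarily close to $t_0$;*
2. *$E(A)\subset C_{t_0}\subset A$.*

*Proof.* By (L3), $N(A\vee C_t)-N(A)$ is a time-changed Brownian motion whose clock starts at $t_0$. It is therefore negative at rational times arbitrarily close to $t_0$. At such a time, the left side of (3.2) is negative at $iy$ for large $y$.

So with positive probability, $\beta$ hits $C_t$ before leaving $H_A$, at a point where the profile of $C_t$ is less than $-\lambda$. That point is $q=g_{C_t}^{-1}(y)$ for some $y>a(C_t)$. It lies in $E(C_t)\setminus A$, which proves (1). Since $\beta$ reaches $q$ through $D=H_{A\vee C_t}$, regularity also shows that $g_{C_t}^{-1}$ maps a half-disk around $y$ into $D$.

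For (2), the inclusion $C_{t_0}\subset A$ follows from continuity. Suppose that $p=g_A^{-1}(x)\in E(A)\setminus C_{t_0}$, with $x>a(A)$. Take the union of a small half-disk around $x$ and the vertical ray above $x$. Its image under $g_A^{-1}$ is at positive distance from $C_{t_0}\cup\mathbf R$, so it lies in $D$ when $t$ is close to $t_0$. Choose such a $t$ as in the first part.

The two half-disks correspond under $g_D$ to half-neighborhoods of real points $x'$ and $y'$. These points are distinct, because $p\in A$ and $q\notin A$. There are two cases.

- If $x'<y'$, then $x\notin\widehat C_t$, while $\widehat C_t$ has a part to the right of $x$, namely the one containing $g_A(q)\in\mathbf H$. This contradicts Lemma 3.4.
- If $y'<x'$, then $g_{C_t}(p)\in\mathbf H$ gives the same contradiction, with Lemma 3.4 applied to the hull $C_t$ and the exploration $(A_{s\wedge\sigma})$. ∎

**Proposition 3.6.** *The coupling is unique, and in it $(K_t)$ is determined by $h$.*

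*Proof.* Take two chains $(K_t)$ and $(\widetilde K_t)$ coupled with $h$, possibly in different ways, and conditionally independent given $h$. It suffices to show that they are equal.

Let $\sigma$ be a renewal time of $\widetilde K$, and apply Proposition 3.5 with $A=\widetilde K_\sigma$ and $C=K$. By (1), there are rational $t\downarrow t_0$ and points $q\in E(K_t)\setminus A$.

Run the Loewner flow of the boundary point corresponding to $q$ backwards from time $t$. Its distance to $V$ increases back to the start of the current excursion, so it stays to the right of $V$ for a little longer. Hence $q\in E(K_d)$ for some renewal time $d<t$.

Now exchange the roles of the chains. By (2), $q\in\widetilde K_s\subset K_d$ for some $s$. Since $q\notin A$ we have $s>\sigma$, and so $A\subset K_t$. Letting $t\downarrow t_0$ gives $A=K_{t_0}$, and comparing capacities gives $t_0=\sigma$.

The closed set $\{t:K_t=\widetilde K_t\}$ therefore contains the zeros of both Bessel processes. Suppose that $(e,e')$ is a complementary interval, and let $t\in(e,e')$. By Section 2.1, both $K_t$ and $\widetilde K_t$ have the form

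$$K_e\cup\big(g_{e'}^{-1}((-\infty,y])\cap\mathbf H\big)$$

for some $y$. They are thus nested, and they have equal capacity. So they are equal, a contradiction. ∎

From now on all our explorations are determined by $h$, so conditional independence is automatic. For $x<0$, let $A^x$ be the hull of the entire $\theta$-line from $x$.

**Lemma 3.7.** *Almost surely, every bounded subset of $\mathbf H$ lies in some $A^{-2^n}$. A cone path whose last angle is $\theta$ almost surely ends in finite time, and its final hull $A$ satisfies $E(A)\subset K_r\subset A$ for some $r$.*

*Proof.* For the angle $\theta$, the ray $\mathbf R_+$ has weight $-2$. By (F2) and scaling, there is an $R$ such that the $\theta$-line from $-2^n$ ends on $\mathbf R_+$ without leaving $\{2^n/R<|z|<2^nR\}$, with a positive probability that does not depend on $n$. By (F3) and the triviality of the tail of $h$ at $\infty$, this almost surely happens for infinitely many $n$. This proves the first claim.

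A cone path from $x$ cannot leave such a hull $A^{x'}$ with $x'<x$. Indeed, it is continuous and avoids $x'$, so just after leaving it would contradict Lemma 3.4. Its capacity is therefore bounded, and it ends.

At that time only its left side is exposed, so $u_A\le-\lambda$. Apply Proposition 3.5 with $C=K$. ∎

**Lemma 3.8.** *Let $\tau_x$ be the time at which $(K_t)$ swallows $x<0$. For each $x$, almost surely $K_{\tau_x}=A^x$. Almost surely, $x\mapsto\tau_x$ is strictly decreasing.*

*Proof.* The hull $A^x$ is the filling of its right boundary. So Lemma 3.7 gives $A^x=K_{r_x}$, where $r_x=\operatorname{cap}(A^x)$. The leftmost real point of $\overline{A^x}$ is $x$. Hence $r_y<\tau_x\le r_x$ for $x<y<0$, which gives strict monotonicity.

As $y\downarrow x$, the variables $r_y$ increase, and by scaling they converge in law to $r_x$. So they converge to $r_x$ almost surely, and $\tau_x=r_x$. ∎

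### 3.4 Continuity

So far $\eta$ is defined only on the excursion intervals, which contain $J$. Let $R(s,t)$ be the closure of $\eta(J\cap[s,t])$. We will show that the cluster set of $\eta|_J$ at any time is both connected and finite.

**Lemma 3.9.** *Almost surely, $K_t$ is the filling of $K_s\cup R(s,t)$ for all $s<t$, and $R(s,t)$ is connected for all $s<t$ in $J$.*

*Proof.* Let $F_r\subset K_r$ be the filling of $K_s\cup R(s,r)$. If $[e,e']\subset[s,t]$ lies within an excursion, then $K_{e'}=K_e\vee F_{e'}$. Submodularity gives $\operatorname{cap}(F_{e'})-\operatorname{cap}(F_e)\ge e'-e$. The excursions have full measure, so $\operatorname{cap}(F_t)\ge t$ and $F_t=K_t$.

For the second claim, it suffices to join $\eta(s)$ to $\eta(t)$ within $R(s,t)$ for all $s<t$ in $J$. Let $y\le W_s$ be the leftmost real point swallowed during $[s,t]$ by the flow started at time $s$, and put $y'=g_t\circ g_s^{-1}(y-)$. By Section 2.1, the sets

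$$g_s^{-1}([y,W_s])\qquad\text{and}\qquad g_t^{-1}([y',W_t])$$

are curves from a common point to $\eta(s)$ and to $\eta(t)$. We check that both lie in $R(s,t)$.

Suppose that $g_s^{-1}(x)\notin R(s,t)$ for some $x\in(y,W_s)$. By the first claim, a half-disk around $x$ is swallowed at a single time. But the real points of this half-disk survive until $d_s$, and they are then swallowed at distinct times by Lemma 3.8.

Suppose that $g_t^{-1}(x)\notin R(s,t)$ for some $x\in(y',W_t)$. By the first claim, $g_s\circ g_t^{-1}$ has real boundary values near $x$. So $x$ is the image of a real point not swallowed during $[s,t]$. But such images lie outside $[y',W_t]$. ∎

For $t\in J$, let $r(t)>d_t$ be the time at which the left side of $\eta(t)$ is swallowed. The function $r$ is locally bounded, since $r(t)\le\tau_x$ whenever $t<\tau_x$. Moreover, for $t<t'$ in $J$,

$$r(t)>t'\quad\Longrightarrow\quad r(t')<r(t). \tag{3.4}$$

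Indeed, in that case both left sides are unswallowed at time $d_{t'}$, with that of $\eta(t)$ further to the left, and Lemma 3.8 applies. In particular $r$ is injective.

Define the nondecreasing function $s(r)=\sup\{s:K'_s\subset K_r\}$.

**Lemma 3.10.** *Almost surely, for every $t\in J$ there is $\sigma(t)\in[s(r(t)-),s(r(t))]$ such that $\eta(t)=\eta'(\sigma(t))$.*

*Proof.* Write $d=d_t$ and $r=r(t)$. Let $y<0$ be the point corresponding under $f_d$ to the left side of $\eta(t)$. By Lemma 3.8, $K_r$ is obtained from $K_d$ by adding the $f_d$-image of the hull of the $\theta$-line of $h_d$ from $y$.

Thus $u_{K_r}\le-\lambda$, and Proposition 3.5 with $C=K'$ gives $E(K_r)\subset K'_{s(r)}\subset K_r$. So $E(K_r)$ lies on the outer boundary of $K'_{s(r)}$, and for each $r'<r$,

$$E(K_r)\setminus K_{r'}\subset\eta'([s(r'),s(r)]).$$

Since $y$ is not swallowed by time $r'$, the set on the left accumulates at $f_d(y)=\eta(t)$ along the $\theta$-line. Now let $r'\uparrow r$. ∎

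**Proof of Theorem 1.1.** Work on the almost sure event above, and let $T>0$ be arbitrary. The cluster set of $\eta|_J$ at $T$ is the intersection of the sets $R(s,t)$ over $s<T<t$ in $J$. It is nonempty and connected by Lemma 3.9.

Each cluster point is the limit of $\eta(t_n)$ for a strictly monotone sequence $t_n\to T$ in $J$. Passing to a subsequence, we may assume that $r(t_n)$ is strictly monotone, with a limit $r^*\ge T$. By Lemma 3.10, the cluster point is $\eta'(s(r^*-))$ or $\eta'(s(r^*+))$.

Suppose that two such sequences approach $T$ from the same side, and that both have $r^*>T$. By (3.4), $r$ is decreasing on the union of their tails, so the two values of $r^*$ agree. Hence there are at most three possible values of $r^*$. The cluster set is therefore finite, and so it is a single point.

At $T=0$ the hulls shrink to the origin. Thus $\eta|_J$ extends to a continuous curve, which generates $(K_t)$ by Lemma 3.9.

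Lemmas 3.7 and 3.8 show that $s(t)\to\infty$. Since $\sigma(t)\ge s(t)$ and $\eta'$ is transient, $\eta$ is transient. Carathéodory's theorem transfers both statements to Jordan domains. ∎

### 3.5 Range of the path

Fix a renewal time $d$. We will show that $f_d((-\infty,0))\subset\mathbf L$ by steering a cone path inside $H_d$. We first check that contact with $K_d$ does not affect a segment of angle $\theta$.

Let $\gamma$ be one of the countably many paths defining $\mathbf L$, with angles $\theta,0,\theta,\dots$. On the event that its starting point $x$ lies to the left of $\overline{K_d}$, let $\widetilde\gamma$ be the $f_d$-image of the cone path of $h_d$ from $f_d^{-1}(x)$ with the same angles and turning times. Time is measured for $\widetilde\gamma$ as it is for $\gamma$.

**Lemma 3.11.** *Almost surely, $\gamma=\widetilde\gamma$ until $\widetilde\gamma$ ends or one of its closed segments of angle $0$ touches $\partial H_d$.*

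*Proof.* We use induction on the segments. Suppose that the paths agree up to the start of a segment, which is $x$ or a point of $H_d$. By (F3), they continue to agree until they next hit $\overline{K_d}$. This settles the case of angle $0$.

If the angle is $\theta$, continue both paths with this angle until they end, which happens by Lemma 3.7. Let $A$ be the hull of the first. Let $\widetilde A$ be the filling of the second together with $K_d$. Each is the final hull of an exploration.

The two paths share an initial arc which includes part of their last segment, and neither touches anything on its left. So $H_A\cap H_{\widetilde A}$ contains a one-sided neighborhood of $(-\infty,x]$ and of the left side of this arc. The closure of $g_A((A\vee\widetilde A)\setminus A)$ therefore misses $(-\infty,y]$ for some $y>a(A)$. By Lemma 3.4 it is empty, that is, $\widetilde A\subset A$.

By symmetry $A=\widetilde A$. Both paths trace the boundary of $H_A$ from left to right, so they agree until the second one ends. ∎

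**Lemma 3.12.** *Almost surely, $f_d((-\infty,0))\subset\mathbf L$.*

*Proof.* Condition on the past at time $d$. By Lemma 2.2, it suffices to treat a fixed $q<0$. Choose a starting point $x$ from the dense set, to the left of $\overline{K_d}$, with $f_d^{-1}(x)<q$.

Draw the $\pi$-line of $h_d$ from $q$. It avoids $(-\infty,q)$ by (F2). Either it tends to $\infty$, or $\theta=\pi$ and it ends on $[0,\infty)$, where the boundary value is $-\lambda-\pi\chi$. In both cases the domain $\Omega$ on its left has profile $-\lambda$ on $(-\infty,q)$ and $-\lambda-\pi\chi$ on the rest of its boundary.

Map $\Omega$ to $\mathbf H$ so that $q\mapsto\infty$ and $\infty\mapsto0$. The boundary values become $-\lambda$ on $\mathbf R_+$, which is the image of $(-\infty,q)$, and $-\lambda+\pi\chi$ on $\mathbf R_-$.

In these coordinates we run a flow line from the image of $f_d^{-1}(x)$. Let $w_t$ be its driving function. Let $v_t^L$ and $v_t^R$ be the Loewner images of $0$ and of the rightmost real point of its hull, and put

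$$\nu_t=\frac{w_t-v_t^L}{v_t^R-v_t^L},\qquad \nu_0=1.$$

Use the angle $\theta$ until $\nu=1/3$, then the angle $0$ until $\nu=2/3$, and repeat. Delay the $k$th turn to a time which is rational in the original parameterization. Choose this time so close that $\nu$ moves by less than $1/10$ during the delay, except with probability $\epsilon2^{-k}$.

Outside an event of probability $\epsilon$, the following then hold.

- The $\theta$-segments avoid $\mathbf R_-$, since $\nu>0$. They can bounce off $\mathbf R_+$, whose weight exceeds $-2$.
- The $0$-segments avoid the boundary on their right since $\nu<1$, and the boundary on their left by (F2).

In particular the path never reaches a continuation threshold. By (F3) and Lemma 3.11, its image in the original coordinates lies in $\mathbf L$.

Suppose that the path is bounded. Then its capacity is bounded, so it turns infinitely often. The monotone functions $v^L$ and $v^R$ converge to distinct limits. At points far from the hull, the conditional mean of the field is a local martingale of bounded quadratic variation, so it converges too. The profiles are uniformly bounded, and hence they converge weakly.

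However, consider a small fixed interval around the midpoint of the two limits. At successive late turns it lies alternately to the right and to the left of $w_t$. The profile on it is then alternately at least $\lambda-\theta\chi$ and at most $-\lambda$. Since $\theta\chi<2\lambda$, this contradicts weak convergence.

So the path is unbounded, and its image accumulates at $f_d(q)$. As $\epsilon$ was arbitrary, $f_d(q)\in\mathbf L$ almost surely. ∎

**Proof of Theorem 1.2.** Existence, uniqueness and determination by $h$ are Propositions 3.1 and 3.6. The range of $\eta$ is closed by Theorem 1.1.

Let $\gamma$ be one of the paths defining $\mathbf L$, and let $t\ge0$ be a rational time before it ends. Continue $\gamma|_{[0,t]}$ with angle $\theta$, and let $A$ be the final hull. Then $\gamma(t)\in\overline{E(A)}$. By Lemma 3.7, $E(A)\subset K_r\subset A$ for some $r$. Hence

$$E(A)\subset\partial H_r\cap\mathbf H\subset\eta([0,r]).$$

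So $\mathbf L$ is contained in the range of $\eta$.

Conversely, for $t\in J$ we have $\eta(t)\in f_{d_t}((-\infty,0))\subset\mathbf L$ by Lemma 3.12. Since $\eta$ is continuous and $\mathbf L$ is closed, the range is contained in $\mathbf L$. ∎

## 4 Behavior in the interior of the light cone regime

When $\rho>\kappa/2-4$, that is, when $\theta<\pi$, the existence of the curve already follows from Section 2.1.

The maximal inequality for the supermartingale (2.2) gives $\mathbf E\sup_tS_t(z)^{1/2}\le2S_0(z)^{1/2}$. So $\sup_tS_t^{1/2}$ is almost surely integrable on bounded sets. Write $f=g_t^{-1}$. For $w\in B(W_t+iv,v/2)$ we have $|w-V_t|\ge v/2$, and therefore

$$S_t(f(w))\ge\mathrm{const}\cdot|f'(w)|^{b\chi}\,v^{\,b^2+b\chi\theta/\pi}.$$

Change variables and use subharmonicity as in Lemma 2.2. Uniformly for bounded $t$ and $v\le1$, this gives

$$|f'(W_t+iv)|^{2+b\chi/2}=O\big(v^{-2-(b^2+b\chi\theta/\pi)/2}\big).$$

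If $0<b<\chi(1-\theta/\pi)$, it follows that $|f'(W_t+iv)|=O(v^{\epsilon-1})$ for some $\epsilon>0$. Thus $g_t^{-1}(W_t+iv)$ converges as $v\downarrow0$, locally uniformly in $t$. By [RS05, Theorem 4.1], a Loewner chain for which this limit exists and is continuous is generated by the limiting curve.

At $\theta=\pi$ no such $b$ exists. The argument of Section 3.4 covers that case along with all the others.
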